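\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\def\M{\mathfrak{M}}
\def\Mbar{\overline{\mathcal{M}}}
\def\CH{\mathrm{CH}}
\def\R{\mathrm{R}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\LL{\mathbb{L}}
\def\Str{\mathcal{S}}
\def\Rels{\mathcal{R}}
\def\WDVV{\mathrm{WDVV}}
\def\aut{\mathrm{Aut}}
\def\PGL{\mathrm{PGL}}
\def\nf{\mathrm{nf}}
\def\sm{\mathrm{sm}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}

\title{Chow rings of stacks of prestable curves\\ in genus zero: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae and Schmitt used higher Chow groups to present the rational Chow groups
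of the stack $\M_{0,n}$ of prestable rational curves by generators and
relations. We prove their theorem, for all $n\geq 0$ and over any field, using
only ordinary Chow groups. We stratify $\M_{0,n}$ by the dimension of the
automorphism group. The top Chern classes of the normal bundles of these strata
are not zero divisors, so no relation connects different strata. What remains
is the theorem of Kontsevich and Manin on stable curves, which we prove
directly by means of a triangular intersection matrix.
\\~\\
\noindent 2020 Mathematics Subject Classification: 14H10, 14C15.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Tautological classes on the stack of prestable rational curves}

Fix a field $k$ and write $\M_{0,n}$ for the stack of connected nodal curves of
arithmetic genus $0$ with $n\geq 0$ distinct smooth marked points $p_i$. All
Chow groups have rational coefficients. The cotangent lines $\LL_i$ at the
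markings and the universal curve $\pi$ give classes
\[
\psi_i=c_1(\LL_i),\qquad
\kappa_j=\pi_*\big(c_1(\omega_\pi(p_1+\dots+p_n))^{j+1}\big)\quad (j\geq 1).
\]
By a \emph{tree} we mean the dual graph $\Gamma$ of such a curve, with its $n$
labelled legs. The valence $n(v)$ of a vertex counts all half-edges at $v$,
legs included. A vertex is \emph{stable} if $n(v)\geq 3$, and a tree is stable
if all its vertices are. Gluing along the edges gives a map
\[
\xi_\Gamma\colon \M_\Gamma=\prod_{v\in V(\Gamma)}\M_{0,n(v)}\to\M_{0,n}.
\]
A \emph{decoration} $\alpha=\prod_v\alpha_v$ consists of a formal monomial
$\alpha_v$ in the $\psi$ and $\kappa$-classes of each factor. The \emph{strata
space} $\Str_{0,n}$ has as its basis the isomorphism classes $[\Gamma,\alpha]$
of decorated trees, and is graded by $|E(\Gamma)|+\deg\alpha$. We extend the
symbol $[\Gamma,\alpha]$ linearly in $\alpha$. The \emph{tautological ring}
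$\R^*(\M_{0,n})$ is the image of
\[
\Str_{0,n}\to\CH^*(\M_{0,n}),\qquad [\Gamma,\alpha]\mapsto\xi_{\Gamma*}\alpha .
\]

\subsection*{The theorem of Bae and Schmitt}

\subsubsection*{Generators}

Following \cite{BS2}, we say that $[\Gamma,\alpha]$ is in \emph{normal form} if
at each vertex, for some $e=e(v)\geq 0$,
\begin{equation}\label{eq:nf}
\alpha_v=
\begin{cases}
\kappa_2^e & \text{if } n(v)=0,\\
\psi_h^e & \text{if } n(v)=1,\\
\psi_h^e+(-\psi_{h'})^e & \text{if } n(v)=2,\\
1 & \text{if } n(v)\geq 3,
\end{cases}
\end{equation}
where $h,h'$ denote the half-edges at $v$. These elements span a subspace
$\Str^\nf_{0,n}\subseteq\Str_{0,n}$.

\begin{theorem}[{\cite[Theorems 1.2 and 2.33]{BS2}}]\label{thm:gen}
For every $n\geq0$ the map $\Str^\nf_{0,n}\to\CH^*(\M_{0,n})$ is surjective. In
particular $\CH^*(\M_{0,n})=\R^*(\M_{0,n})$.
\end{theorem}

\subsubsection*{Relations}

For disjoint nonempty sets of legs $A$ and $B$, let $D(A|B)\in\Str_{0,m}$ be the
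sum of all undecorated trees with a single edge which separates $A$ from $B$.
The \emph{WDVV relations} are
\begin{equation}\label{eq:wdvv}
D(ab|cd)-D(ac|bd)\qquad (m\geq 4,\ \ a,b,c,d\text{ distinct}).
\end{equation}
An element of $\Str_{0,m}$ can be \emph{inserted} at an undecorated vertex of
valence $m$ of a decorated tree, by matching its legs with the half-edges at
that vertex. Let $\Rels_\WDVV\subseteq\Str^\nf_{0,n}$ be the span of all
insertions of \eqref{eq:wdvv} into trees in normal form.

A second family of relations in $\Str_{0,m}$ serves to simplify decorations:
\begin{align}
&\psi_1+\psi_2-D(1|2) && (m=2),\label{eq:psi2}\\
&\psi_a-D(a|bc) && (m\geq 3,\ \ a,b,c\text{ distinct}),\label{eq:psi3}\\
&\kappa_j-P_{m,j}-B_{m,j} && (m\geq0,\ j\geq 1).\label{eq:kappa}
\end{align}
Here \eqref{eq:kappa} stands for a homogeneous relation in which $P_{m,j}$ is a
polynomial in the $\psi$-classes (in $\kappa_2$ if $m=0$) and $B_{m,j}$ involves
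only trees with at least one edge. Such relations exist by
Theorem~\ref{thm:gen}. Any choice of them will do, in particular that of
\cite[Lemma 2.4]{BS2}. Multiply \eqref{eq:psi2}--\eqref{eq:kappa} by arbitrary
monomials, using the rules
\[
\psi_i\cdot[\Gamma,\alpha]=[\Gamma,\psi_i\alpha],\qquad
\kappa_j\cdot[\Gamma,\alpha]=\sum_v[\Gamma,\kappa_{v,j}\alpha]
\]
given by the projection formula, and insert the results into arbitrary decorated
trees. The span of these elements is $\Rels_{\kappa,\psi}\subseteq\Str_{0,n}$.

\begin{theorem}[{\cite[Theorems 1.4, 2.31 and 2.33]{BS2}}]\label{thm:rel}
Let $n\geq0$.
\begin{enumerate}[label=(\alph*)]
\item The map $\Str^\nf_{0,n}\to\CH^*(\M_{0,n})$ has kernel $\Rels_\WDVV$.
\item The map $\Str_{0,n}\to\CH^*(\M_{0,n})$ has kernel
$\Rels_{\kappa,\psi}+\Rels_\WDVV$.
\end{enumerate}
\end{theorem}

\subsubsection*{The idea of the proof}

The normal bundle of $\xi_\Gamma$ has top Chern class
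$\prod(-\psi_h-\psi_{h'})$, with one factor for each edge $(h,h')$. On the locus
of curves with dual graph $\Gamma$, a $\psi$-class at an unstable vertex is a
free polynomial variable, while a $\psi$-class at a stable vertex vanishes. So
the only factors which are zero divisors come from edges joining two stable
vertices. The edges created by a WDVV relation are of this same kind. We
therefore use a coarser stratification, which ignores such edges.

\begin{definition}
A \emph{skeleton} is a tree in which no edge joins two stable vertices. For a
skeleton $\Lambda$ we consider the open substack
\[
X_\Lambda=\prod_{n(v)\geq3}\Mbar_{0,n(v)}\times\prod_{n(v)\leq2}\M^\sm_{0,n(v)}
\ \subseteq\ \M_\Lambda ,
\]
where $\Mbar_{0,m}$ and $\M^\sm_{0,m}$ are the loci of stable and of smooth
curves.
\end{definition}

The quotients $X_\Lambda/\aut(\Lambda)$ turn out to be the connected components
of the loci in $\M_{0,n}$ on which the automorphism group has constant
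dimension. Excision and the self-intersection formula then give the following
decomposition.

\begin{theorem}\label{thm:dec}
For $n,j\geq0$ there is an isomorphism
\[
\CH^j(\M_{0,n})\cong\bigoplus_\Lambda\CH^{j-|E(\Lambda)|}(X_\Lambda)^{\aut(\Lambda)},
\]
where $\Lambda$ runs over the isomorphism classes of skeleta with $n$ legs.
\end{theorem}

Theorems~\ref{thm:gen} and \ref{thm:rel}(a) come out of the same argument, once
the Chow groups of products of spaces $\Mbar_{0,m}$ are known. These were
described by Keel \cite{Keel} and Kontsevich--Manin \cite{KM1,KM2}. Since the
additive presentation of Kontsevich and Manin is the stable case of the theorem
at hand, we prove it too.

\subsection*{Relation to other work}

\subsubsection*{Higher Chow groups}

The proof in \cite{BS2} stratifies $\M_{0,n}$ by dual graphs. The resulting
excision sequences are not left exact, and the relations are found as the images
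of the first higher Chow groups of the strata. This calls for K\"unneth
properties for ordinary and higher Chow groups of stacks, the motives of
hyperplane complements, Gysin maps for higher Chow groups, and a computation of
connecting homomorphisms. Newman \cite{Newman} has recently used higher Chow
groups in a similar way to reprove and extend Keel's theorem.

The proof below uses none of these tools and no result of \cite{BS2}. In
particular we neither need nor reprove the general Chow--K\"unneth property
\cite[Proposition 1.3]{BS2}. Two elementary steps are as in \cite{BS2}: the
treatment of $\M^\sm_{0,m}$ for $m\leq2$, and the passage from part (a) to part
(b) of Theorem~\ref{thm:rel}.

\subsubsection*{Top Chern classes which are not zero divisors}

The use of such classes to split the exact sequences of a stratification is due
to Atiyah and Bott \cite{AB}; see also \cite{VV}. The closest precedent for our
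argument is Fulghesu's computation of the Chow ring of the stack of unmarked
rational curves with at most three nodes \cite{Fulghesu}. He applies the method
to the stratification by dual graphs, for which the hypothesis holds up to four
nodes. It fails with five nodes, when two trivalent vertices can be adjacent.
Our contribution is the stratification by skeleta, for which it always holds.

\subsubsection*{Bases for stable curves}

The standard trees of Section~\ref{sec:stable} are a variant of the basis of the
hypercommutative operad in \cite[Proposition 2.6]{Dotsenko}. We pair them with
monomials of the kind found in \cite{Yuzvinsky} and \cite[Theorem 5.5]{EHKR}.
Triangular intersection matrices for such bases go back to
\cite{Yuzvinsky,Kaufmann}. We borrow these ideas, but prove what we need from
scratch.

\subsection*{Structure of the paper}

Section~\ref{sec:divisors} checks the relations
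\eqref{eq:wdvv}--\eqref{eq:psi3}, and Section~\ref{sec:stable} deals with stable
curves. Section~\ref{sec:strata} constructs the stratification and computes the
Chow rings of the $X_\Lambda$. The three theorems are proved in
Section~\ref{sec:proof}.

\subsection*{Notation and background}

We use the following general facts.

\medskip\noindent\emph{Chow groups.}
For stacks of finite type we use the Chow groups of Kresch \cite{Kresch}. They
have Chern classes, flat pullbacks and finite pushforwards with the usual
compatibilities, and pullback to an affine bundle is an isomorphism. For a closed
immersion $i\colon Z\to U$, the excision sequence
\[
\CH_*(Z)\to\CH_*(U)\to\CH_*(U\setminus Z)\to0
\]
is exact. If $Z$ and $U$ are smooth, there is a Gysin map $i^*$, and
$i^*i_*x=c_{\mathrm{top}}(N_i)\cdot x$.\footnote{As for schemes, the
specialization of $i_*x$ to the normal bundle is the pushforward of $x$ by the
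zero section.}

On quotient stacks these groups are the equivariant Chow groups of \cite{EG}.
Thus $\CH^*(Y\times B\GG_m^s)=\CH^*(Y)[t_1,\dots,t_s]$ for a smooth variety $Y$.
Restriction to the maximal torus identifies $\CH^*(B\PGL_2)$ with the ring of
Weyl invariants $\QQ[t^2]\subset\QQ[t]$.

\medskip\noindent\emph{Deformations of nodal curves}
(see \cite[Appendix A]{GP} and \cite[Sections 2 and 3]{BS1}).
The stack $\M_{0,n}$ is smooth, and generizing a curve contracts edges of its
dual graph. The curves with at most $j$ nodes form an open substack of finite
type whose complement has codimension $j+1$. The group $\CH^j(\M_{0,n})$ is
defined as a limit over open substacks of finite type, and equals $\CH^j(U)$ for
any such substack $U$ containing these curves.

The map $\xi_\Gamma$ is representable, finite, unramified and
$\aut(\Gamma)$-invariant, with normal bundle
$\bigoplus_{(h,h')\in E(\Gamma)}\LL_h^\vee\otimes\LL_{h'}^\vee$. A point of its
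geometric fibre over a curve $C$ is a set of edges of the dual graph of $C$,
together with an isomorphism to $\Gamma$ from the tree obtained by contracting
them.

\section{The Chow ring in genus \texorpdfstring{$0$}{0}}

\subsection{Relations in codimension one}\label{sec:divisors}

All the divisor relations we need follow from one well-known identity (compare
\cite{LP}).

\begin{lemma}\label{lem:div}
For distinct legs $a,b$ we have $\psi_a+\psi_b=D(a|b)$ in $\CH^1(\M_{0,m})$.
Consequently \eqref{eq:wdvv}, \eqref{eq:psi2} and \eqref{eq:psi3} vanish in
$\CH^1(\M_{0,m})$.
\end{lemma}

\begin{proof}
On a smooth rational curve choose a coordinate $z$ with finite values $z_a,z_b$
at the two markings. The expression
\[
\sigma=\frac{dz|_{p_a}\otimes dz|_{p_b}}{(z_a-z_b)^2}
\]
is invariant under M\"obius transformations, so it trivializes
$\LL_a\otimes\LL_b$ on $\M^\sm_{0,m}$. We compute its order along the boundary
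divisor given by a partition $I\sqcup J$ of the legs, where one part may be
empty.

Choose distinct $\lambda_1,\dots,\lambda_m\in\bar k^\times$. Blow up
$\PP^1\times\mathbb{A}^1$ at $(z,t)=(0,0)$, and mark the strict transforms of
$z=t\lambda_i$ for $i\in I$ and of $z=\lambda_i$ for $i\in J$. Near the node this
family has equation $z\cdot(t/z)=t$, so it meets the divisor transversally at
$t=0$. The bundle $\LL_i$ is generated by $dz/t$ for $i\in I$ and by $dz$ for
$i\in J$. Hence $\sigma$ has order $1$ if the partition separates $a$ from $b$,
and order $0$ otherwise.

This proves the first claim. The second follows from the identities
\begin{align*}
2D(a|bc)&=D(a|b)+D(a|c)-D(b|c),\\
2D(ab|cd)-2D(ac|bd)&=D(a|c)+D(b|d)-D(a|b)-D(c|d),
\end{align*}
which hold in $\Str_{0,m}$ by comparing the coefficients of each partition.
\end{proof}

\subsection{Stable curves}\label{sec:stable}

Every term of \eqref{eq:wdvv} is a stable tree. For $m\geq3$ we can therefore
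define $V_m$ as the vector space with basis the stable trees with $m$ legs,
modulo the insertions of \eqref{eq:wdvv} into stable trees. By
Lemma~\ref{lem:div}, sending a tree $T$ to the class of the closed stratum
$\Mbar_T=\prod_v\Mbar_{0,n(v)}$ defines a map $V_m\to\CH^*(\Mbar_{0,m})$. Our
aim in this subsection is the following statement.

\begin{proposition}\label{pro:stable}
For $m_1,\dots,m_s\geq3$ the map
\[
V_{m_1}\otimes\dots\otimes V_{m_s}\to
\CH^*(\Mbar_{0,m_1}\times\dots\times\Mbar_{0,m_s})
\]
is an isomorphism.
\end{proposition}

Label the legs by $0,1,\dots,r$, where $m=r+1$, and root each stable tree at the
leg $0$. Identify a vertex with the set of legs in $[r]=\{1,\dots,r\}$ whose path
to the leg $0$ passes through it. A stable tree then becomes a family $T$ of
subsets of $[r]$ of size at least $2$, containing $[r]$, any two of which are
nested or disjoint.

The \emph{children} of $v\in T$ are its maximal proper subsets among the members
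of $T$ and the singletons. They partition $v$, and there are $n(v)-1$ of them. We
call $v$ \emph{binary} if it has two children. For $S\subseteq[r]$ put
\[
w(S)=\sum_{i\in S}2^i,\qquad
d_T(S)=\begin{cases}n(S)-3&\text{if }S\in T,\\0&\text{otherwise.}\end{cases}
\]
We call $w(S)$ the \emph{weight} of $S$. Different sets have different weights.

\begin{definition}
A stable tree is \emph{standard} if, for each binary vertex $u\neq[r]$, both
children of $u$ are heavier than every sibling of $u$.
\end{definition}

\begin{lemma}\label{lem:span}
The standard trees span $V_m$.
\end{lemma}

\begin{proof}
Suppose that $T$ violates the condition at $u$. Let $v$ be the parent of $u$, and
put $T'=T\setminus\{u\}$. For distinct children $x,y$ of $v$ in $T'$, let
$\Sigma_{xy}$ be the sum of the trees $T'\cup\{S\}$, where $S$ runs over the
unions of children of $v$ in $T'$ with $x\cup y\subseteq S\subsetneq v$.

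For a third child $z$, the difference $\Sigma_{xy}-\Sigma_{xz}$ is the insertion
of $D(xy|z0)-D(xz|y0)$ at $v$, where $0$ denotes the half-edge leading to the
root leg. So the class of $\Sigma_{xy}$ in $V_m$ does not depend on the pair
$\{x,y\}$.

Now let $x,y$ be the children of $u$, and let $x',y'$ be the two heaviest
children of $v$ in $T'$. By assumption $w(x'\cup y')>w(u)$. The equation
$\Sigma_{xy}=\Sigma_{x'y'}$ thus expresses $T$ through trees $T'\cup\{S\}$ with
$w(S)>w(u)$. This step increases the total weight of the vertices. There are
only finitely many stable trees, so repeating it ends with standard trees.
\end{proof}

\begin{lemma}\label{lem:determined}
A standard tree $T$ is determined by the function $d_T$.
\end{lemma}

\begin{proof}
The support of $d_T$ together with $[r]$ is a tree $T^\circ$, from which $T$
arises by adding binary vertices. Let $v\in T^\circ$ have children
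$c_1,\dots,c_q$ in $T^\circ$, listed by decreasing weight.

In $T$ a binary vertex outweighs its siblings, so no vertex has two binary
children. The vertices added between the $c_i$ and $v$ therefore form a chain
$u_1\subset\dots\subset u_s$, possibly empty. Here $u_1$ is the union of two of
the $c_i$, and each later vertex absorbs one more. Since $T$ is standard, any
$c_i$ absorbed at one step is heavier than the one absorbed at the next, and any
$c_i$ absorbed at the last step is heavier than all those left over. Hence
$u_i=c_1\cup\dots\cup c_{i+1}$. Finally, $v$ has $q-s=d_T(v)+2$ children in $T$,
which determines $s$.
\end{proof}

For $S\subseteq[r]$ with $|S|\geq2$, let $\eta_S\in\CH^1(\Mbar_{0,m})$ be the
pullback of $\psi_0$ under the map $\Mbar_{0,m}\to\Mbar_{0,S\cup\{0\}}$ which
forgets the other markings and stabilizes. Put
$\mu_T=\prod_{S\in T}\eta_S^{d_T(S)}$.

\begin{lemma}\label{lem:pairing}
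The matrix $\big(\int_{\Mbar_T}\mu_{T'}\big)$, indexed by the standard trees
$T,T'$, is invertible.
\end{lemma}

\begin{proof}
Fix $T$. Given $S$, let $v=v(S)$ be the smallest member of $T$ containing $S$, so
that $S$ meets at least two children of $v$. Take a family of curves glued
according to $T$, with piece $C_v$ at $v$, and forget the markings outside
$S\cup\{0\}$. Everything on the root side of $C_v$ collapses to the marking $0$.
The result is obtained from $C_v$ by forgetting the children disjoint from $S$,
stabilizing, and attaching curves at some of the remaining children. The last
operation does not affect the cotangent line at $0$. Therefore
$\eta_S|_{\Mbar_T}$ is pulled back from the factor $\Mbar_{0,n(v)}$, and for
$S=v$ it is the class $\psi_0$ of that factor.

The diagonal entries are thus products of integrals
$\int_{\Mbar_{0,l}}\psi_0^{l-3}$. These equal $1$ by induction on $l$: if one
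factor $\psi_0$ is replaced by $D(0|12)$, only the divisor splitting off exactly
the legs $1,2$ contributes.

Suppose now that $\int_{\Mbar_T}\mu_{T'}\neq0$. Then each factor of $\Mbar_T$
receives a class whose degree is its dimension:
\begin{equation}\label{eq:degrees}
d_T(v)=\sum_{S:\,v(S)=v}d_{T'}(S)\qquad\text{for all }v\in T.
\end{equation}
Put $\nu(T)=\sum_S d_T(S)\,|S|$. Since $S\subseteq v(S)$, equation
\eqref{eq:degrees} gives $\nu(T)\geq\nu(T')$. If equality holds, then $v(S)=S$
whenever $d_{T'}(S)>0$. In that case \eqref{eq:degrees} gives $d_T=d_{T'}$, and
$T=T'$ by Lemma~\ref{lem:determined}. So ordering the trees by $\nu$ makes the
matrix triangular, with ones on the diagonal.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:stable}]
Dual graphs stratify $\prod_i\Mbar_{0,m_i}$ by products of spaces
$\mathcal{M}_{0,l}$, and these are open subsets of affine spaces. By excision the
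closures of the strata span the Chow group, so the map is surjective.

By Lemma~\ref{lem:span}, the tensor products of standard trees span the source.
Their images are linearly independent, because pairing them with the classes
$\mu_{T_1}\times\dots\times\mu_{T_s}$ gives a tensor product of the invertible
matrices of Lemma~\ref{lem:pairing}.
\end{proof}

\subsection{The stratification by skeleta}\label{sec:strata}

We return to arbitrary trees and put
\[
\delta(\Gamma)=\sum_{v\in V(\Gamma)}\max\{0,\,3-n(v)\}.
\]
This is the dimension of the automorphism group of a curve with dual graph
$\Gamma$. If $\Gamma$ has $n$ legs and $e$ edges, then it has $e+1$ vertices and
$\sum_v(3-n(v))=3-n+e$. Hence
\begin{equation}\label{eq:bounds}
3-n+e\ \leq\ \delta(\Gamma)\ \leq\ 3(e+1).
\end{equation}

\begin{lemma}\label{lem:delta}
Let $\Gamma$ arise from a tree $\Lambda$ by inserting a tree $T_v$ at each vertex
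$v$. Then $\delta(\Gamma)\geq\delta(\Lambda)$. Equality holds if and only if
$T_v$ is stable for each stable $v$ and has no edges for each unstable $v$.
\end{lemma}

\begin{proof}
We have $\delta(\Gamma)=\sum_v\delta(T_v)$. For stable $v$ we have
$\delta(T_v)\geq0$, with equality exactly when $T_v$ is stable. For unstable $v$,
\eqref{eq:bounds} gives $\delta(T_v)\geq3-n(v)$, with equality exactly when $T_v$
has no edges.
\end{proof}

Let $U_\ell\subseteq\M_{0,n}$ be the locus where $\delta\leq\ell$, so that
$U_{-1}=\emptyset$. It involves finitely many dual graphs by \eqref{eq:bounds},
and it is closed under generization by Lemma~\ref{lem:delta}. So $U_\ell$ is open
and of finite type. By \eqref{eq:bounds} again,
\begin{equation}\label{eq:limit}
\CH^j(\M_{0,n})=\CH^j(U_\ell)\qquad\text{for }\ell\geq3j+3.
\end{equation}
For a skeleton $\Lambda$ with $\delta(\Lambda)=\ell$, Lemma~\ref{lem:delta} says
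that
\begin{equation}\label{eq:preimage}
\xi_\Lambda^{-1}(U_{\ell-1})=\emptyset,\qquad\xi_\Lambda^{-1}(U_\ell)=X_\Lambda .
\end{equation}

\begin{proposition}\label{pro:strata}
For a skeleton $\Lambda$ with $\delta(\Lambda)=\ell$, the gluing map factors as
\[
X_\Lambda\xrightarrow{\ q\ }Z_\Lambda=[X_\Lambda/\aut(\Lambda)]
\xrightarrow{\ i\ }U_\ell
\]
with $i$ a closed immersion. The complement $U_\ell\setminus U_{\ell-1}$ is the
disjoint union of these finitely many $Z_\Lambda$.
\end{proposition}

\begin{proof}
By \eqref{eq:preimage}, the map $X_\Lambda\to U_\ell$ is finite and unramified,
and it misses $U_{\ell-1}$. Let $C$ be a geometric point of
$U_\ell\setminus U_{\ell-1}$, with dual graph $\Gamma$. Contracting all edges of
$\Gamma$ with two stable ends gives a skeleton with $\delta=\ell$, which we call
\emph{the skeleton of $\Gamma$}.

No other set of edges contracts to a skeleton with $\delta=\ell$. Indeed, by the
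equality case of Lemma~\ref{lem:delta}, each contracted edge must have two stable
ends in $\Gamma$, and each remaining edge must have an unstable end in $\Gamma$.

So $C$ lies in the image of exactly one $X_\Lambda$, and $\aut(\Lambda)$ acts
simply transitively on the fibre over $C$. It follows that $i$ is representable,
finite and unramified, with at most one point in each geometric fibre. Such a map
is a closed immersion.
\end{proof}

Next we compute the Chow ring of $X_\Lambda$. The space $V_m$ was defined above
for $m\geq3$. For $m\leq2$, let $V_m$ be the span of the formal polynomials
\eqref{eq:nf} allowed at a vertex of valence $m$. Put
\[
V_\Lambda=\bigotimes_{v\in V(\Lambda)}V_{n(v)},
\]
where the legs in the factor at $v$ are labelled by the half-edges at $v$. The
group $\aut(\Lambda)$ acts on $V_\Lambda$ by relabelling.

\begin{proposition}\label{pro:chowstrata}
For each skeleton $\Lambda$, the natural $\aut(\Lambda)$-equivariant map
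$V_\Lambda\to\CH^*(X_\Lambda)$ is an isomorphism. Moreover, the class
\[
\varepsilon_\Lambda=q^*c_{\mathrm{top}}(N_i)
=\prod_{(h,h')\in E(\Lambda)}(-\psi_h-\psi_{h'})
\]
is not a zero divisor in $\CH^*(X_\Lambda)$.
\end{proposition}

\begin{proof}
We have $\M^\sm_{0,2}=B\GG_m$, with Chow ring $\QQ[t]$ for $t=\psi_1=-\psi_2$.
The forgetful map $\M^\sm_{0,2}\to\M^\sm_{0,1}$ is the complement of a section in
a $\PP^1$-bundle, hence an affine bundle, and it preserves $\psi_1$. So if
$\Lambda$ has no vertex of valence $0$, then
\[
\CH^*(X_\Lambda)=\CH^*\Big(\prod_{n(v)\geq3}\Mbar_{0,n(v)}\Big)
\big[\,t_v: n(v)\leq2\,\big],
\]
where $t_v$ is the $\psi$-class of a chosen half-edge at $v$. The polynomials
\eqref{eq:nf} at an unstable vertex $v$ restrict to $t_v^e$ or $\pm2t_v^e$. The
first claim now follows from Proposition~\ref{pro:stable}.

Each edge of $\Lambda$ has an unstable end $v$, and its other end is a different
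vertex. Up to sign, the corresponding factor of $\varepsilon_\Lambda$ is
therefore a monic linear polynomial in $t_v$, so it is not a zero divisor.

If $\Lambda$ has a vertex of valence $0$, then $X_\Lambda=B\PGL_2$ and
$\varepsilon_\Lambda=1$. Over $\M^\sm_{0,2}=B\GG_m$ the form $dz/z$ shows that
$c_1(\omega_\pi)=-[p_1]-[p_2]$. The class $\kappa_2=\pi_*(c_1(\omega_\pi)^3)$ of
$B\PGL_2$ thus pulls back to $-\psi_1^2-\psi_2^2=-2t^2$. Hence
$\CH^*(X_\Lambda)=\QQ[\kappa_2]=V_0$.
\end{proof}

\subsection{Generators and relations}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:gen}, \ref{thm:rel}(a) and \ref{thm:dec}]
Let $\Lambda$ be a skeleton. Inserting stable trees at its stable vertices and
decorating its unstable vertices defines a linear map
$V_\Lambda\to\Str^\nf_{0,n}/\Rels_\WDVV$. This map is $\aut(\Lambda)$-invariant,
so by averaging $V_\Lambda^{\aut(\Lambda)}$ has the same image as $V_\Lambda$.
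Every $[\Gamma,\alpha]$ in normal form lies in this image when $\Lambda$ is the
skeleton of $\Gamma$. We obtain maps
\[
\bigoplus_\Lambda V_\Lambda^{\aut(\Lambda)}\twoheadrightarrow
\Str^\nf_{0,n}/\Rels_\WDVV\longrightarrow\CH^*(\M_{0,n}),
\]
the second of which is well defined by Lemma~\ref{lem:div}. Their composition
$\Phi$ raises degrees by $|E(\Lambda)|$ on the summand of $\Lambda$. We identify
$V_\Lambda$ with $\CH^*(X_\Lambda)$ by Proposition~\ref{pro:chowstrata}. If $\Phi$
is bijective, then so are both maps, and all three statements follow.

Let $x\in V_\Lambda^{\aut(\Lambda)}$ and $\ell=\delta(\Lambda)$. A composition of
gluing maps is a gluing map, so $\Phi(x)$ is the pushforward by $\xi_\Lambda$ of
a class on $\M_\Lambda$ which restricts to $x$ on $X_\Lambda$. By
\eqref{eq:preimage},
\begin{equation}\label{eq:restrict}
\Phi(x)|_{U_{\ell-1}}=0,\qquad\Phi(x)|_{U_\ell}=i_*q_*x .
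\end{equation}
Since $q$ is an $\aut(\Lambda)$-torsor, we also have $q_*q^*=|\aut(\Lambda)|$ and
$q^*q_*=\sum_{g\in\aut(\Lambda)}g^*$.

\emph{Surjectivity.} Proposition~\ref{pro:strata} gives the excision sequence
\[
\bigoplus_{\delta(\Lambda)=\ell}\CH_*(Z_\Lambda)\to\CH_*(U_\ell)\to
\CH_*(U_{\ell-1})\to0 .
\]
Every class $y$ on $Z_\Lambda$ equals $q_*x$ for the invariant class
$x=q^*y/|\aut(\Lambda)|$. By \eqref{eq:restrict} and induction on $\ell$, the
image of $\Phi$ surjects onto $\CH^*(U_\ell)$ for every $\ell$. Now apply
\eqref{eq:limit}.

\emph{Injectivity.} Suppose that $\sum_\Lambda\Phi(x_\Lambda)=0$ and that not all
$x_\Lambda$ vanish. Among the skeleta with $x_\Lambda\neq0$, choose one for which
$\ell=\delta(\Lambda)$ is minimal. Restrict the equation to $U_\ell$ and pull it
back to $X_\Lambda$. By \eqref{eq:restrict}, the term of any other skeleton either
vanishes on $U_\ell$ or is supported on a closed substack disjoint from
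$Z_\Lambda$. The self-intersection formula leaves
\[
0=q^*i^*i_*q_*x_\Lambda=\varepsilon_\Lambda\cdot q^*q_*x_\Lambda
=|\aut(\Lambda)|\,\varepsilon_\Lambda\cdot x_\Lambda .
\]
This is impossible, since $\varepsilon_\Lambda$ is not a zero divisor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rel}(b)]
Writing $\kappa_j\in\CH^j(\M_{0,m})$ in normal form by Theorem~\ref{thm:gen} gives
a relation of the shape \eqref{eq:kappa}. Fix any choice of such relations. By
Lemma~\ref{lem:div}, the kernel contains $\Rels_{\kappa,\psi}+\Rels_\WDVV$.

Consider the polynomial ring in the $\psi$ and $\kappa$-classes at a vertex of
valence $m$. Divide it by the ideal generated by the parts of
\eqref{eq:psi2}--\eqref{eq:kappa} without edges. The quotient is spanned by the
powers of $\kappa_2$ if $m=0$, by the powers of $\psi_1$ if $m=1,2$, and by $1$ if
$m\geq3$. So it is spanned by the polynomials \eqref{eq:nf}.

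Apply this at each vertex in turn. Modulo $\Rels_{\kappa,\psi}$, any
$[\Gamma,\alpha]$ becomes an element of $\Str^\nf_{0,n}$ plus terms of the same
degree with more edges. The degree bounds the number of edges, so iteration gives
$\Str_{0,n}=\Str^\nf_{0,n}+\Rels_{\kappa,\psi}$. An element of the kernel is
therefore congruent modulo $\Rels_{\kappa,\psi}$ to an element of the kernel in
$\Str^\nf_{0,n}$, and that element lies in $\Rels_\WDVV$ by part (a).
\end{proof}

\begin{example}
As a check, we compute the rank of $\CH^2(\M_{0,4})$ from Theorem~\ref{thm:dec}.
\begin{itemize}
\item The skeleton without edges contributes $\CH^2(\Mbar_{0,4})=0$.
\item There are five skeleta with one edge. One has
$X_\Lambda=\Mbar_{0,5}\times\M^\sm_{0,1}$ and contributes $5+1$. Four have
$X_\Lambda=\Mbar_{0,4}\times\M^\sm_{0,2}$ and contribute $1+1$ each.
\item Each skeleton with two edges contributes $1$. There are $8$ with no leg at
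the middle vertex. In the others each end carries at most one leg, and there are
$1+4+6=11$ of these.
\end{itemize}
The total is $6+8+19=33$, which agrees with the computer calculation tabulated in
\cite[Section 2.6]{BS2}.
\end{example}

\end{document}
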